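\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{{\mathbf K}}
\renewcommand{\L}{{\mathbf L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{Leray complexes are nerves of good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the nerve theorem, the nerve of a good cover in $\R^d$ is $d$-Leray. We
prove a converse. For $d\neq2$, every $d$-Leray complex is the nerve of a good
cover in $\R^{2d}$, and the dimension $2d$ is optimal. It is also the nerve of
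a good cover in a contractible complex of dimension $d$, which answers a
question of Holmsen and Hubard. For $d\geq3$ and $2n\geq3d+3$ we determine
exactly which $d$-Leray complexes are nerves of good covers in $\R^n$. The
value $d=2$ is a true exception: some $2$-Leray complex is not the nerve of any
polyhedral good cover in $\R^4$.

Here a good cover is a finite family of sets whose nonempty intersections are
contractible; in our Euclidean covers they are even open balls. A complex is
$d$-Leray if its induced subcomplexes have no homology in dimension $d$ or
higher, over any field.
\end{abstract}

\section{Introduction}
Wegner~\cite{Weg75} showed in 1975 that nerves of convex sets in $\R^d$ are
$d$-collapsible, and he expected the same of good covers. Tancer~\cite{Tan12}
refuted this for all $d\geq2$. The question behind the conjecture has remained:
which simplicial complexes are the intersection patterns of good covers? We
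show that, up to a factor of two in the dimension, the homological condition
supplied by the nerve theorem is the only restriction. In roughly the upper
half of the remaining range of dimensions we give an exact answer.

All complexes are finite. For standard facts of algebraic and piecewise linear
(PL) topology see~\cite{Hat02,RS72}.

\heading{Good covers.}
Given a finite family $\{G_v\}_{v\in V}$ of nonempty sets, put
$G_\sigma:=\bigcap_{v\in\sigma}G_v$ for $\emptyset\neq\sigma\subseteq V$. The
sets $\sigma$ with $G_\sigma\neq\emptyset$ are the nonempty faces of its
\emph{nerve}. The family is a \emph{good cover} if every nonempty $G_\sigma$ is
contractible, and an \emph{$\F$-acyclic cover} if every nonempty $G_\sigma$ has
the homology of a point over the field $\F$. It is \emph{polyhedral} if its
members are compact subpolyhedra of the ambient space. As in~\cite{Tan12}, a
complex is \emph{topologically $n$-representable} if it is the nerve of a
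family of open subsets of $\R^n$ in which every nonempty $G_\sigma$ is
homeomorphic to an open $n$-ball.

\heading{$d$-Leray complexes.}
A simplicial complex $\K$ is \emph{$d$-Leray over $\F$} if
$\tilde H_i(\L;\F)=0$ for every induced subcomplex $\L$ and every $i\geq d$. We
call it \emph{$d$-Leray} if this holds over every field. Topologically
$d$-representable complexes are $d$-Leray, and so are $d$-collapsible ones. Our
main result goes in the opposite direction.

\begin{theorem}
\label{t:main}
Let $d\geq1$.
\begin{enumerate}
\item[\rm(a)] If $d\neq2$, then every $d$-Leray complex is topologically
$2d$-representable, and it is the nerve of a polyhedral good cover in
$\R^{2d}$. For $d=2$ the same holds with $6$ in place of $2d$.
\item[\rm(b)] Some $d$-Leray complex is not the nerve of any good cover in
$\R^{2d-1}$.
\end{enumerate}
\end{theorem}

Holmsen and Hubard~\cite[Problem~19]{HH26} asked whether every $d$-Leray
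complex is the nerve of a good cover in a $d$-dimensional complex with no
homology in dimension $d$. For $d=1$ this is the classical representation of
chordal graphs by subtrees of a tree~\cite{Gav74}.

\begin{theorem}
\label{t:poly}
Let $d\geq1$.
\begin{enumerate}
\item[\rm(a)] A complex is $d$-Leray over $\F$ if and only if it is the nerve
of an $\F$-acyclic cover by subcomplexes of an $\F$-acyclic complex of
dimension at most $d$.
\item[\rm(b)] If $d\neq2$, a complex is $d$-Leray if and only if it is the
nerve of a good cover by subcomplexes of a contractible complex of dimension at
most $d$.
\end{enumerate}
\end{theorem}

\heading{$n$-Matou\v{s}ek complexes.}
Let $\hat\K$ be the order complex of the poset
$$
\{(\sigma,\tau):\ \sigma,\tau\in\K,\ \sigma\cup\tau\notin\K\},
$$
ordered by inclusion in both coordinates. Exchanging the coordinates is a free
involution of $\hat\K$. Following White~\cite{Whi22}, we say that $\K$ is
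\emph{$n$-Matou\v{s}ek} if there is an equivariant map from $\hat\K$ to the
sphere $\Sph^{n-1}$ with the antipodal involution. (White uses a different but
equivalent space; see Section~\ref{s:conf}.) He proved that this condition is
necessary for topological $n$-representability, and that it is not sufficient
for $n=2$. We prove that it is sufficient in a metastable range.

\begin{theorem}
\label{t:meta}
Let $d\geq3$ and $2n\geq3d+3$. Suppose that the link of every vertex of $\K$ is
$d$-Leray, as is the case if $\K$ is $d$-Leray or $\dim\K\leq d$. Then the
following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\K$ is topologically $n$-representable;
\item[\rm(ii)] $\K$ is the nerve of a polyhedral good cover in $\R^n$;
\item[\rm(iii)] $\K$ is $n$-Matou\v{s}ek.
\end{enumerate}
For fixed $d$ and $n$, these conditions can be tested in time polynomial in the
number of faces of $\K$.
\end{theorem}

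\heading{The case $d=2$.}
The value $2$ is not excluded above because of a weakness of the method.

\begin{theorem}
\label{t:two}
\begin{enumerate}
\item[\rm(a)] Some $2$-Leray complex is not the nerve of a good cover by
subcomplexes of any $2$-dimensional complex.
\item[\rm(b)] Some $2$-Leray complex is not the nerve of any polyhedral good
cover in $\R^4$.
\end{enumerate}
\end{theorem}

Thus, for covers by subcomplexes, the answer to the question of Holmsen and
Hubard is positive exactly when $d\neq2$.

\heading{Additional background.}
Topological Helly-type theorems are often proved for Leray complexes and then
specialized to good covers~\cite{AKMM02,KM05}. Theorem~\ref{t:main} says that,
apart from the values of the constants, the two settings are the same. It also
shows that the reverse of the implication conjectured by Wegner holds once the
dimension is doubled (for $d\neq2$). Nothing similar is true for convex sets:
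no fixed dimension suffices to represent all $2$-collapsible complexes by
convex sets~\cite{Tan10}.

Tancer and Tonkonog~\cite{TT13} proved that topological $n$-representability is
undecidable for every $n\geq5$. So the least dimension in which a complex is
representable cannot be computed. By Theorem~\ref{t:main} it is nevertheless
approximated within a factor of two by the least $d$ for which the complex is
$d$-Leray (unless $d=2$), and this $d$ can be read off from the homology of the
links~\cite{KM06}. The same authors related representability of fine
subdivisions of a $k$-dimensional complex to its PL embeddability when
$2n\geq3k+3$. In Theorem~\ref{t:meta} the dimension of $\K$, that is, the
multiplicity of the cover, is unrestricted.

Several ideas below come from earlier work. Section~\ref{s:poly} is close in
spirit to Wall's construction of complexes of small dimension~\cite{Wal65} and
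to cellular resolutions~\cite{BS98}. Theorem~\ref{t:meta} is modelled on the
Haefliger--Weber embedding theorem~\cite{Web67}. Repairing double points by
attaching cells is an idea of Stallings~\cite{Sta65b}. In Section~\ref{s:two}
we use equations of the kind studied by Levine~\cite{Lev89} and Stallings's
theorem on central series, which was applied to embeddings in $\R^4$
in~\cite{FKT94}.

\section{Polyhedral case}
\label{s:poly}

\subsection{Labelled complexes}
Fix a simplicial complex $\K$ with vertex set $V$. A \emph{labelled complex} is
a space $X$ built by attaching finitely many cells one after another, each cell
carrying a \emph{label}, which is a nonempty face of $\K$. A cell with label
$\sigma$ must be attached to the union of the earlier cells whose labels
contain $\sigma$. We write $\lambda(x)$ for the label of the open cell
containing $x$, and
$$
X_\sigma:=\{x\in X:\ \lambda(x)\supseteq\sigma\}.
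$$
This is a subcomplex, and it is the intersection of the sets $X_v$,
$v\in\sigma$. Conversely, if a simplicial complex is the union of subcomplexes
$X_v$ whose nerve is contained in $\K$, then it is labelled by
$\lambda(x):=\{v:x\in X_v\}$.

We call $X$ a \emph{model} of $\K$ if $X_\sigma$ is contractible for every
nonempty $\sigma\in\K$. Then $\{X_v\}$ is a good cover with nerve $\K$. The
\emph{standard model} is the barycentric subdivision of $\K$, in which a chain
of faces is labelled by its smallest member. A map $f$ from $X$ to a space with
distinguished subsets $G_v$ \emph{respects labels} if $f(X_v)\subseteq G_v$ for
all $v$.

The next two lemmas are routine.

\begin{lemma}
\label{l:carrier}
Let $\{G_v\}$ be a good cover with nerve $\K$ and let $X$ be a labelled
complex. Every label-respecting map defined on a subcomplex of $X$ (possibly
empty) extends to a label-respecting map on $X$.
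\end{lemma}

\begin{proof}
Extend cell by cell. The boundary of a cell with label $\sigma$ is mapped to
the contractible set $G_\sigma$.
\end{proof}

\begin{lemma}
\label{l:triang}
Let a labelled complex $Z$ be obtained from a labelled simplicial complex $Q$
by attaching cells of dimension at most $m$. Then there is a labelled
simplicial complex $Z'\supseteq Q$ whose simplices outside $Q$ have dimension
at most $m$, and such that $Z'_\sigma\simeq Z_\sigma$ for all $\sigma$.
\end{lemma}

\begin{proof}
We add the cells one at a time, and maintain a label-respecting map $Z\to Z'$
which is a homotopy equivalence on every $Z_\sigma$. Suppose that the next cell
has label $\sigma$ and dimension $k$. Push its attaching map to $Z'_\sigma$ and
deform it there to a simplicial map of a subdivided sphere. Add the simplicial
mapping cone~\cite[proof of Theorem~2C.5]{Hat02}. Its new simplices have
dimension at most $k$; label them by $\sigma$. For $\eta\subseteq\sigma$ both
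$Z_\eta$ and $Z'_\eta$ acquire, up to homotopy, one cell along corresponding
maps. For other $\eta$ nothing changes.
\end{proof}

\subsection{Models of small dimension}

\begin{lemma}
\label{l:fill}
Let $d\geq1$ and let $U$ be a simplicial complex of dimension at most $d$. If
$H_d(U;\F)=0$, then $U$ is an induced subcomplex of an $\F$-acyclic complex of
dimension at most $d$. If $d\neq2$ and $H_d(U;\F)=0$ for every field $\F$, then
the larger complex can be chosen contractible.
\end{lemma}

\begin{proof}
If $d=1$, then $U$ is a forest, and we join each of its components to a new
vertex. Let $d\geq2$, and let $U'$ be the union of $U$ and a cone over its
$(d-2)$-skeleton. Then $U'$ is $(d-2)$-connected and has the same $d$-cycles as
$U$. Hence $H_{d-1}(U';\F)=H_{d-1}(U';\Z)\otimes\F$, and by the Hurewicz
theorem every element of $H_{d-1}(U';\Z)$ is represented by a sphere. Choose
spheres forming a basis of $H_{d-1}(U';\F)$ and attach $d$-cells along them,
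using simplicial mapping cones. The result is $\F$-acyclic.

If $H_d(U';\F)=0$ for all fields, then $H_d(U';\Z)=0$ and $H_{d-1}(U';\Z)$ is
free. Attaching $d$-cells along a basis of the latter group gives a complex
which is acyclic over $\Z$. For $d\geq3$ it is simply connected, and so it is
contractible.
\end{proof}

Links in a $d$-Leray complex are again $d$-Leray, over any given field. For the
link of a vertex this follows from the Mayer--Vietoris sequence, and the
general case follows by iteration~\cite{KM06}.

\begin{proposition}
\label{p:model}
Let $d\geq1$, $d\neq2$, and suppose that all vertex links of $\K$ are
$d$-Leray. Then $\K$ has a simplicial model of dimension at most $d$. If $\K$
itself is $d$-Leray, this model is a subcomplex of a contractible complex of
dimension at most $d$.
\end{proposition}

\begin{proof}
List the nonempty faces of $\K$ by nonincreasing cardinality. In this order we
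construct contractible complexes $Y_\sigma$ of dimension at most $d$ such that
\begin{equation}
\label{e:int}
Y_\sigma\cap Y_\tau=Y_{\sigma\cup\tau},
\end{equation}
where $Y_\eta:=\emptyset$ for $\eta\notin\K$.

Suppose that the faces preceding $\sigma$ have been treated, and put
$U:=\bigcup_{v\notin\sigma}Y_{\sigma\cup\{v\}}$. By~\eqref{e:int}, the nonempty
sets in this union form a good cover whose nerve is the link of $\sigma$. The
nerve theorem gives $H_d(U;\F)=0$ for every field. Take a contractible complex
$Y_\sigma\supseteq U$ from Lemma~\ref{l:fill}, and glue it along $U$ to what
has been built so far. If $\tau$ precedes $\sigma$, then
$\tau\not\subseteq\sigma$, and therefore
$$
Y_\sigma\cap Y_\tau=U\cap Y_\tau
=\bigcup_{v\notin\sigma}Y_{\sigma\cup\tau\cup\{v\}}=Y_{\sigma\cup\tau}.
$$
So \eqref{e:int} persists. In the end $\bigcup_vY_v$ is the required model. If
$\K$ is $d$-Leray, we perform the same step once more, for $\sigma=\emptyset$.
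\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Proposition~\ref{p:model} gives the ``only if'' part of~(b). For~(a), repeat
its proof with ``$\F$-acyclic'' in place of ``contractible'', using the first
half of Lemma~\ref{l:fill} and the homological nerve theorem. Conversely, every
induced subcomplex of the nerve has the homology of a subcomplex of the ambient
complex. The latter has no $d$-cycles and no simplices of higher dimension.
\end{proof}

\section{Euclidean spaces}

\subsection{The configuration space}
\label{s:conf}
For a labelled complex $X$, the set of \emph{forbidden pairs} is
$$
E(X):=\{(x,x')\in X\times X:\ \lambda(x)\cup\lambda(x')\notin\K\}.
$$
It is a subcomplex of $X\times X$ on which the exchange of coordinates acts
freely. For the standard model it is $\hat\K$. A label-respecting map
$X\to X'$ induces an equivariant map $E(X)\to E(X')$, and by
Lemma~\ref{l:carrier} such maps exist between any two models. Thus $\K$ is
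$n$-Matou\v{s}ek if and only if $E(Y)$ maps equivariantly to $\Sph^{n-1}$, for
any one model $Y$. (White works with the model formed by the nerve of the
maximal faces.)

A map $f\colon X\to\R^n$ is \emph{separating} if $f(x)\neq f(x')$ for all
$(x,x')\in E(X)$. It then has an equivariant \emph{Gauss map}
$$
E(X)\to\Sph^{n-1},\qquad (x,x')\mapsto\frac{f(x)-f(x')}{\|f(x)-f(x')\|}.
$$
A label-respecting map to a good cover with nerve $\K$ is separating. This
gives White's necessary condition: the nerve of any good cover in $\R^n$ is
$n$-Matou\v{s}ek.

We prove sufficiency in two steps. First we find a separating map of a
$d$-dimensional model, and then we change the model so that it embeds. In
Sections~\ref{s:gen}--\ref{s:rep} we assume
$$
d\geq3,\qquad 2n\geq3d+3,\qquad s:=2d-n .
$$
In particular $n\geq d+3\geq6$.

\subsection{Generic maps}
\label{s:gen}
A map from a complex to $\R^n$ is \emph{generic} if it is linear on some
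subdivision and the coordinates of the images of the vertices are algebraically
independent. Every map can be approximated by generic ones.

\begin{lemma}
\label{l:generic}
Let $f\colon F\to\R^n$ be generic, where $\dim F\leq d$. Then no point has
three preimages. Moreover, there is a subpolyhedron $T\subseteq f(F)$ such that
$T$ and $S:=f^{-1}(T)$ have dimension at most $s$, and $f$ is injective on
$F\setminus S$.
\end{lemma}

\begin{proof}
The map $f$ is injective on each simplex of the subdivision. Regard points as
vectors of barycentric coordinates. Three collinear points lie in a common
simplex. For three noncollinear points, equality of their images imposes $2n$
independent linear conditions on the images of the vertices, while the triples
depend on at most $3d<2n$ parameters. So there are no triple points.

If $f$ is not injective on the union of two simplices $\alpha,\beta$, then the
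images of their vertices are affinely dependent, and hence they span $\R^n$.
Thus $\dim(f(\alpha)\cap f(\beta))\leq\dim\alpha+\dim\beta-n\leq s$. Let $T$ be
the union of these intersections.
\end{proof}

In particular, $f(F)$ is the pushout of $F\leftarrow S\to T$.

Let $\M(F)$ be the space of maps $F\to\Sph^{n-1}$. Recall that a map is
$d$-connected if it is bijective on $\pi_j$ for $j<d$ and surjective on
$\pi_d$.

\begin{lemma}
\label{l:dual}
Let $f\colon F\to\R^n$ be generic, where $\dim F\leq d$. Then the map
$$
\gamma\colon\R^n\setminus f(F)\to\M(F),\qquad
\gamma(x)(y):=\frac{x-f(y)}{\|x-f(y)\|},
$$
is $d$-connected.
\end{lemma}

\begin{proof}
Put $Q:=f(F)$ and $C:=\R^n\setminus Q$. We factor $\gamma$ as
$C\to\M(Q)\to\M(F)$ and show that both maps are $d$-connected.

The spaces $C$ and $\M(Q)$ are $(n-d-2)$-connected. After a homotopy, the first
map sends a base point to a constant map. Its adjoint
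$C\wedge Q_+\to\Sph^{n-1}$ is a Spanier--Whitehead duality~\cite{Spa59}; its
slant product is the Alexander duality isomorphism. Hence in the commutative
square
$$
\begin{array}{ccc}
\pi_j(C)&\longrightarrow&[\Sph^j\wedge Q_+,\Sph^{n-1}]=\pi_j(\M(Q))\\
\downarrow&&\downarrow\\
\pi_j^{\mathrm{st}}(C)&\longrightarrow&\{\Sph^j\wedge Q_+,\Sph^{n-1}\}
\end{array}
$$
the bottom arrow, between stable groups, is bijective. We apply the Freudenthal
theorem for $j\leq d$. The right arrow is bijective because $j+d\leq2n-4$. The
left arrow is bijective for $j<2n-2d-3$ and surjective for $j=2n-2d-3$. Since
$2n-2d-3\geq d$, the first map is $d$-connected.

With $S$ and $T$ from Lemma~\ref{l:generic}, the second map is the pullback of
$\M(T)\to\M(S)$ along the fibration $\M(F)\to\M(S)$. Both $\M(T)$ and $\M(S)$
are $(n-2-s)$-connected, and $n-2-s=2n-2d-2>d$. So this map is $d$-connected as
well.
\end{proof}

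\subsection{Separating the forbidden pairs}

\begin{proposition}
\label{p:sep}
Let $Y$ be a labelled simplicial complex of dimension at most $d$, and let
$\Phi\colon E(Y)\to\Sph^{n-1}$ be equivariant. Then there is a generic
separating map $Y\to\R^n$.
\end{proposition}

\begin{proof}
We add the simplices of $Y$ in order of dimension. For the current subcomplex
$W$ we maintain a generic separating map $f\colon W\to\R^n$ whose Gauss map is
equivariantly homotopic to the restriction of $\Phi$. The involution is free,
so equivariant homotopies extend, and we may assume that the Gauss map equals
$\Phi$ on $E(W)$.

Let $e$ be the next closed simplex and $\sigma$ the label of its interior. The
set
$$
F:=\{y\in W:\ \sigma\cup\lambda(y)\notin\K\}
$$
is a subcomplex of $W$. It is disjoint from $e$, because the label of each
point of $e$ is a face containing $\sigma$. We have
$$
E(W\cup e)=E(W)\cup(e\times F)\cup(F\times e),
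$$
where the last two sets are disjoint and
$(e\times F)\cap E(W)=\partial e\times F$.

Therefore $f$ maps $\partial e$ to $\R^n\setminus f(F)$, and the restriction of
$\Phi$ to $e\times F$ is a map $e\to\M(F)$ extending
$\gamma\circ f|_{\partial e}$. As $\dim e\leq d$, Lemma~\ref{l:dual} provides
an extension $f\colon e\to\R^n\setminus f(F)$ such that $\gamma\circ f$ is
homotopic to this map relative to $\partial e$. The extended map is separating.
The homotopy on $e\times F$, together with its mirror image on $F\times e$,
connects the new Gauss map to $\Phi$. Both properties survive a small
perturbation, so we can make $f$ generic again.
\end{proof}

\subsection{Repairing the double points}
\label{s:rep}
The images of the sets $Y_v$ under the map just obtained will have the right
nerve, but their intersections need not be contractible. We correct this by
cells whose dimension is small enough for general position.

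\begin{proposition}
\label{p:repair}
Suppose that a simplicial model $Y$ of $\K$ of dimension at most $d$ has a
generic separating map $f\colon Y\to\R^n$. Then some simplicial model of $\K$
of dimension at most $d$ embeds piecewise linearly in $\R^n$.
\end{proposition}

\begin{proof}
Let $Q:=f(Y)$ and take $S,T$ from Lemma~\ref{l:generic}. Triangulate so that
$f$ is simplicial and $S,T$ are subcomplexes. Put $Q_v:=f(Y_v)$. The label of a
point of $Q$ is then the union of the labels of its preimages. There are at
most two of them and $f$ is separating, so this union is a face of $\K$. Thus
$Q$ is a labelled complex. For every $\sigma$, the set $Q_\sigma$ is the
pushout of $Y_\sigma\leftarrow S_\sigma\to T_\sigma$, where
$S_\sigma:=S\cap Y_\sigma$ and $T_\sigma:=T\cap Q_\sigma$.

Consider the double mapping cylinder
$$
M:=Y\cup(S\times[0,1])\cup T,
$$
in which a cell $\alpha\times(0,1)$ has the label of $\alpha$. Shrinking the
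segments gives a label-respecting map $q\colon M\to Q$. Each restriction
$M_\sigma\to Q_\sigma$ is a homotopy equivalence, since $S_\sigma$ is a
subcomplex of $Y_\sigma$.

By Lemma~\ref{l:carrier} there is a label-respecting retraction
$r\colon M\to Y$. Let $N$ be its mapping cylinder relative to $Y$, that is,
$M\times[0,1]$ with $(x,1)$ identified with $(r(x),0)$, and with
$\{y\}\times[0,1]$ shrunk to a point for each $y\in Y$. The complex $N$ is
obtained from $M=M\times\{0\}$ by attaching one $(j+1)$-cell for every $j$-cell
of $M\setminus Y$; we give it the same label. These cells have dimension at
most $s+2$. Each $N_\sigma$ deformation retracts to $Y_\sigma$, and so it is
contractible for $\sigma\in\K$.

Now attach the same cells to $Q$, by setting $Z:=Q\cup_qN$. Then
$Z_\sigma=Q_\sigma\cup_qN_\sigma\simeq N_\sigma$, and so $Z$ is a model. By
Lemma~\ref{l:triang} there is a simplicial model $Z'\supseteq Q$ whose
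simplices outside $Q$ have dimension at most $s+2\leq d$.

Subdivide $Z'$ barycentrically, so that $Q$ becomes an induced subcomplex.
Extend the inclusion $Q\subseteq\R^n$ linearly, placing the vertices outside
$Q$ in general position. Let $z\notin Q$ and $z'\neq z$. If $z$ and $z'$ have
the same barycentric coordinates at all vertices outside $Q$, then their images
differ because $Q$ is embedded. Otherwise equality of their images imposes $n$
independent linear conditions on the positions of those vertices. The pairs
$(z,z')$ depend on at most $(s+2)+d=3d-n+2<n$ parameters, so in general
position equality never occurs. Hence $Z'$ is embedded.
\end{proof}

\subsection{Topological representability}
We pass to open balls as in~\cite[Section~4]{TT13}. Given finitely many compact
polyhedra in $\R^n$, triangulate $\R^n$ so that they are subcomplexes, and let
$\mathcal N(X)$ denote the second derived neighborhood of a subcomplex $X$. It
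is a regular neighborhood of $X$, and
\begin{equation}
\label{e:nbhd}
\mathcal N(X)\cap\mathcal N(X')=\mathcal N(X\cap X').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:meta}]
Both (i) and (ii) imply (iii), by Section~\ref{s:conf}. Assume (iii).
Propositions~\ref{p:model}, \ref{p:sep} and~\ref{p:repair} yield a model
$Z\subseteq\R^n$ of dimension at most $d$. This proves~(ii). For a nonempty
$\sigma\in\K$, the manifold $\mathcal N(Z_\sigma)$ is compact and contractible.
Its boundary is homotopy equivalent to
$\mathcal N(Z_\sigma)\setminus Z_\sigma$, which is simply connected because
$Z_\sigma$ has codimension at least three. Since $n\geq6$, the $h$-cobordism
theorem shows that $\mathcal N(Z_\sigma)$ is a ball. By~\eqref{e:nbhd}, the
interiors of the sets $\mathcal N(Z_v)$ prove~(i).

For the algorithm, let $Y$ be the model from Proposition~\ref{p:model}. As
$\dim E(Y)\leq2d$, the equivariant map $E(Y)\to\hat\K$ can be deformed
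equivariantly into the $2d$-skeleton of $\hat\K$. So (iii) holds if and only if
this skeleton maps equivariantly to $\Sph^{n-1}$. The skeleton has polynomial
size. \v{C}adek, Kr\v{c}\'al and Vok\v{r}\'inek~\cite{CKV17} decide in
polynomial time, for fixed $n$, whether a complex of dimension at most $2n-3$
with a free simplicial involution maps equivariantly to $\Sph^{n-1}$. Their
result applies since $2d\leq2n-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) For $d=1$, Proposition~\ref{p:model} gives a model contained in a tree. We
draw the tree in the plane and use~\eqref{e:nbhd}; regular neighborhoods of
subtrees are discs. The claim for $d=2$ follows from the claim for $d=3$.

Let $d\geq3$. Then $n=2d$ satisfies $2n\geq3d+3$, so it suffices to check that
$\K$ is $2d$-Matou\v{s}ek. Take a model $Y$ inside a contractible complex $Y^+$
of dimension at most $d$. Every integral $2d$-cochain on $Y^+\times Y^+$ is a
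coboundary, and hence the same is true on the subcomplex $E(Y)$. The only
obstruction to an equivariant map $E(Y)\to\Sph^{2d-1}$ is the class of an
integral $2d$-cochain $c$ invariant under the involution $\iota$. (The
coefficients are untwisted, as the antipodal map of $\Sph^{2d-1}$ has degree
one.) Since $\iota$ permutes the cells freely, $c=c'+\iota^*c'$ for some $c'$.
Writing $c'=\delta b$, we get $c=\delta(b+\iota^*b)$. So the obstruction
vanishes.

(b) Let $Y$ be the tree with center $o$ and leaves $p_1,p_2,p_3$, covered by
its three edges and its three leaves. Cover $Y^d$ by the preimages of these six
sets under the $d$ projections. This is a good cover in a contractible
$d$-dimensional complex, so its nerve $\K$ is $d$-Leray.

The space $E(Y)$ consists of the pairs in which one point is a leaf $p_i$ and
the other lies on the path between the remaining two leaves. It is a circle
with a free involution. Hence its $d$-fold join is $\Sph^{2d-1}$ with the
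antipodal involution. Write a point of the join as $\sum_jt_j(y_j,y'_j)$,
normalized so that $\max_jt_j=1$, and send it to
$$
\big((t_1y_1,\dots,t_dy_d),\ (t_1y'_1,\dots,t_dy'_d)\big)\in E(Y^d),
$$
where multiplication by $t_j$ contracts $Y$ towards $o$. This map is
equivariant. By the Borsuk--Ulam theorem, $\K$ is not
$(2d-1)$-Matou\v{s}ek.
\end{proof}

\section{The exceptional case}
\label{s:two}
Both examples are built from the binary icosahedral group. Put
$$
r_1(x,y):=x^3(xy)^{-2},\qquad r_2(x,y):=y^5(xy)^{-2},
$$
and let $P$ be the $2$-complex of the presentation
$\langle x,y\mid r_1,r_2\rangle$. The matrix of exponent sums has determinant
$-1$, so $P$ is acyclic over $\Z$.

We regard $\SU$ as the group of unit quaternions. The \emph{angle} of a unit
quaternion is the arccosine of its real part. With $\varphi$ the golden ratio,
the quaternions
$$
p:=\tfrac12(1+\mathbf i+\mathbf j+\mathbf k),\qquad
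q:=\tfrac12(\varphi+\varphi^{-1}\mathbf i+\mathbf j)
$$
do not commute, and $p$, $q$, $pq$ have angles $\pi/3$, $\pi/5$, $\pi/2$. Thus
$p^3=q^5=(pq)^2=-1$, and we obtain a nontrivial homomorphism
$\pi_1(P)\to\SU$.

\subsection{Covers in two-dimensional complexes}
We use the theorem of Gerstenhaber and Rothaus~\cite{GR62}: a system of $m$
group equations in $m$ unknowns, with coefficients in a compact connected Lie
group, has a solution in that group if the matrix of exponent sums of the
unknowns is nonsingular.

\begin{proof}[Proof of Theorem~\ref{t:two}(a)]
Let $\K$ be the cone with apex $a$ over a triangulation of $P$. It is
$2$-Leray, as $P$ has no $2$-cycles over any field. Suppose that $\K$ is the
nerve of a good cover $\{G_v\}$ by subcomplexes of a $2$-dimensional simplicial
complex. By the nerve theorem, $U:=G_a\cap\bigcup_{v\neq a}G_v$ is homotopy
equivalent to $P$. So we can assign elements of $\SU$ to the oriented edges of
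$U$ in such a way that the product around every triangle is $1$, while the
product along some closed walk is not.

Regard the edges of $G_a$ outside $U$ as unknowns, and the triangles outside
$U$ as equations. The matrix of exponent sums is the matrix of the boundary map
$C_2(G_a,U)\to C_1(G_a,U)$. This map is injective, because $H_2(G_a,U)=0$ and
there are no $3$-cells. After setting suitable unknowns to $1$ we have a
nonsingular square system. Its solution gives a nontrivial homomorphism
$\pi_1(G_a)\to\SU$, although $G_a$ is contractible.
\end{proof}

\subsection{A lemma on groups}
In $\R^4$ we will meet more equations than unknowns. We show that the surplus
equations hold near the trivial representation, and then follow the solution
along an algebraic curve.

\begin{lemma}
\label{l:group}
Let $\Pi$ be a finitely presented group with $H_2(\Pi;\Z)=0$. Suppose that
$\mu_1,\mu_2$ generate $\Pi$ normally and form a basis of
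$H_1(\Pi;\Z)\cong\Z^2$. Then there are no $x,y\in\Pi$ and nonzero integers
$k_1,k_2$ such that $r_j(x,y)$ is conjugate to $\mu_j^{k_j}$ for $j=1,2$.
\end{lemma}

\begin{proof}
Suppose that they exist. After conjugating and possibly inverting $\mu_j$, we
have $r_j(x,y)=\mu_j^{k_j}$ with $k_j>0$. Let $\Gamma$ be the group with
generators $x,y,\mu_1,\mu_2$ and only these two relations. The natural map
$\Gamma\to\Pi$ is bijective on $H_1$ and surjective on $H_2$. By Stallings's
theorem~\cite{Sta65a} it induces isomorphisms of the quotients by all finite
terms of the lower central series. Hence every homomorphism from $\Gamma$ to a
nilpotent group extends to $\Pi$.

\heading{A path of representations of $\Gamma$.}
Write $p=(1+u)(1-u)^{-1}$ and $q=(1+v)(1-v)^{-1}$ with imaginary quaternions
$u,v$. For real $\theta$ put
$$
x_\theta:=(1+\theta u)(1-\theta u)^{-1},\qquad
y_\theta:=(1+\theta v)(1-\theta v)^{-1}.
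$$
We have $r_j(x_\theta,y_\theta)=1$ for $\theta=0$ and $\theta=1$. For
$0<\theta<1$ the angles of $x_\theta$ and $y_\theta$ lie in $(0,\pi/3)$ and
$(0,\pi/5)$. So $x_\theta^3$ does not commute with $y_\theta$, and $y_\theta^5$
does not commute with $x_\theta$. It follows that
$r_j(x_\theta,y_\theta)\neq-1$. For instance, $x_\theta^3=-(x_\theta
y_\theta)^2$ would commute with both $x_\theta$ and $x_\theta y_\theta$.

Consequently, for $\theta$ near $[0,1]$ the element $r_j(x_\theta,y_\theta)$
has exactly one $k_j$-th root $\mu_{j,\theta}$ of angle less than $\pi/k_j$,
and none of angle equal to $\pi/k_j$. This root is analytic in $\theta$, and it
equals $1$ for $\theta=0,1$. We have obtained an analytic path of homomorphisms
$\rho_\theta\colon\Gamma\to\SU$, with $\rho_0$ trivial.

\heading{Extension for small $\theta$.}
Complete $x,y,\mu_1,\mu_2$ by $z_1,\dots,z_m$ to a generating set of $\Pi$. In
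$\Pi$ we have $z_i=w_i$, where $w_i$ is a product of conjugates of
$\mu_1^{\pm1},\mu_2^{\pm1}$ by words in the generators. Substituting the values
of $\rho_\theta$, we get a system
\begin{equation}
\label{e:sys}
z_i=w_i(\theta,z_1,\dots,z_m),\qquad i=1,\dots,m,
\end{equation}
for $z\in\SU^m$. For $\theta=0$ all right-hand sides are identically $1$. By
the implicit function theorem and compactness, \eqref{e:sys} has a unique
solution $z(\theta)$ for small $\theta$, and it is analytic.

We claim that this solution satisfies all relations of $\Pi$. Fix $l$ and
consider the nilpotent group of quaternionic polynomials in $\theta$ with
constant term $1$, taken modulo $\theta^l$. Taylor expansion of $\rho_\theta$
is a homomorphism from $\Gamma$ to this group. It extends to $\Pi$, and the
extension solves~\eqref{e:sys}. But \eqref{e:sys} has only one solution in this
group. Indeed, since $\mu_{j,\theta}\equiv1$ modulo $\theta$, the congruence
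$z\equiv z'$ modulo $\theta^h$ implies $w_i(\theta,z)\equiv w_i(\theta,z')$
modulo $\theta^{h+1}$. Thus $z(\theta)$ satisfies every relation modulo
$\theta^l$. As $l$ is arbitrary, the claim follows by analyticity. Hence there
is $\varepsilon>0$ such that $\rho_\theta$ has exactly one extension to $\Pi$
for $|\theta|<\varepsilon$.

\heading{Continuation.}
Let $R$ be the real algebraic set of all pairs $(\theta,\rho)$, where
$\rho\colon\Pi\to\SU$ is a homomorphism with $\rho(x)=x_\theta$ and
$\rho(y)=y_\theta$. Let $R'$ be its part where $0\leq\theta\leq1$ and each
$\rho(\mu_j)$ has angle less than $\pi/k_j$. The set $R'$ is semialgebraic and
compact, and it consists of the extensions of the $\rho_\theta$. It has no
point with $\theta=1$. Such a homomorphism would kill $\mu_1$ and $\mu_2$,
hence all of $\Pi$, while sending $x$ to $p$.

The part of $R'$ with $\theta<\varepsilon$ is a half-open semialgebraic arc.
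Its Zariski closure $C\subseteq R$ is a real algebraic curve. Therefore
$C\cap R'$ is homeomorphic to a finite graph. Near its points with
$0<\theta<1$ it coincides with $C$, and a real algebraic curve has an even
number of half-branches at each point~\cite[Section~9.5]{BCR98}. The only
remaining point is the end of the arc. So we have a finite graph with exactly
one vertex of odd degree, which is impossible.
\end{proof}

\subsection{Covers in four-dimensional space}
We first describe the example. Let $O_1,O_2$ be disjoint cones over the
complete graph $K_6$, and join their apexes by an edge $e$. For a triple $J$ of
vertices of the base of $O_j$, let $\bar J$ be the complementary triple. Let
$c_J\subseteq O_j$ be the disc which is the cone over the $3$-cycle on $J$.

Remove an open disc from the interior of each of the two $2$-cells of $P$. This
leaves a complex $P^\circ$ with two boundary circles $C_1,C_2$, where $C_j$ is
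freely homotopic to $r_j$. For every pair $(J_1,J_2)$ of triples, $J_j$ in the
base of $O_j$, glue in a new copy of $P^\circ$ by identifying $C_j$ with
$\partial c_{J_j}$. Together with $c_{J_1}$ and $c_{J_2}$ it forms a copy of
$P$. Attach also a new disc along a simple loop made of $e$ and a path in this
copy of $P$. Let $A_{J_1,J_2}$ be the union of the copy of $P$, the edge $e$
and the new disc. It collapses to $P$, so it is acyclic.

Let $A$ be the whole $2$-complex, triangulated so that all the named pieces are
induced subcomplexes. It is acyclic, since each $A_{J_1,J_2}$ is glued to the
contractible complex $O_1\cup e\cup O_2$ along a contractible subcomplex. Let
$\K$ be the nerve of the family consisting of $O_1$, $O_2$, all $A_{J_1,J_2}$,
and all closed simplices of $A$. A nonempty intersection of two or more members
is a simplex, a cone, or two cones joined by $e$. Thus the family is an acyclic
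cover, and $\K$ is $2$-Leray by Theorem~\ref{t:poly}(a).

\begin{proof}[Proof of Theorem~\ref{t:two}(b)]
Suppose that $\K$ is the nerve of a polyhedral good cover in $\R^4$. For a
member $X$ of our family, let $G(X)$ be the corresponding set of this cover.
Lemma~\ref{l:carrier} gives $f\colon A\to\R^4$ with $f(X)\subseteq G(X)$.
Replacing the sets by their neighborhoods from~\eqref{e:nbhd}, we may assume
that $f(X)$ lies in the interior of $G(X)$, and then that $f$ is PL. All
simplices belong to the family. Therefore disjoint subcomplexes of $A$ have
disjoint images, and the image of a subcomplex disjoint from $X$ avoids $G(X)$.

\heading{A forced crossing.}
The boundary of $c_J$ is disjoint from $c_{\bar J}$, and vice versa. So the
intersection number $c_J\cdot c_{\bar J}$ of the images of these discs is
defined. We show that for each $j$ it is odd for some triple $J_j$ in the base
of $O_j$. This is a form of the Conway--Gordon--Sachs theorem~\cite{CG83}.

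For this computation, perturb $f|_{O_j}$ and extend it generically to the
$2$-skeleton of the simplex on the seven vertices of $O_j$. Let $\Delta_J$ be
the triangle spanned by $J$. The cycles $c_J+\Delta_J$ and
$c_{\bar J}+\Delta_{\bar J}$ have intersection number zero in $\R^4$. Hence
$$
c_J\cdot c_{\bar J}\equiv\Delta_J\cdot\Delta_{\bar J}+c_J\cdot\Delta_{\bar J}
+\Delta_J\cdot c_{\bar J}\pmod 2 .
$$
Summed over the ten pairs $\{J,\bar J\}$, the right-hand sides count all
crossings between disjoint triangles. Their number is odd by van Kampen's
theorem~\cite{vK33}.

\heading{Construction of a group.}
Put $G:=G(A_{J_1,J_2})$, $N_j:=G\cap G(O_j)$ and $D_j:=f(c_{\bar J_j})$. The
sets $G,N_1,N_2$ are contractible and $N_1\cap N_2=\emptyset$. Let $P^\circ$
now denote the copy belonging to $(J_1,J_2)$. Choose a polyhedral neighborhood
of $D_1\cup D_2$ which lies in $G(O_1)\cup G(O_2)$ and avoids $f(P^\circ)$.
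Remove its interior from $G$ to obtain a compact polyhedron $G^\circ$. Then
$G=G^\circ\cup N_1\cup N_2$. Put $\Sigma_j:=G^\circ\cap N_j$.

Every $1$-cycle in $\Sigma_j$ bounds a $2$-chain in $G$. The cycle avoids
$D_j$, and $G$ avoids $f(\partial c_{\bar J_j})$. So the intersection number of
the chain with the singular disc $f|_{c_{\bar J_j}}$ is defined. It does not
depend on the chain, as $H_2(G)=0$. We get a homomorphism
$H_1(\Sigma_j)\to\Z$, which is induced by a map
$\phi_j\colon\Sigma_j\to\Sph^1$. The loop $f(C_j)$ lies in $\Sigma_j$ and
bounds $f(c_{J_j})$. Thus $\phi_j$ has degree
$k_j=\pm c_{J_j}\cdot c_{\bar J_j}\neq0$ on it.

Let $W$ be the union of $G^\circ$ and the mapping cylinders of $\phi_1$ and
$\phi_2$, and let $\mu_1,\mu_2$ be the two target circles. Attaching a disc
along $\mu_j$ makes the $j$-th cylinder contractible. So $W$ with these two
discs arises from $G$ by replacing each $N_j$ with another contractible complex
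containing $\Sigma_j$. It is therefore homotopy equivalent to $G$, that is,
contractible. Consequently $W$ is connected, $H_2(W)=0$, and $\mu_1,\mu_2$ form
a basis of $H_1(W)$ and normally generate the finitely presented group
$\Pi:=\pi_1(W)$. Also $H_2(\Pi)=0$, since it is a quotient of $H_2(W)$.

Finally, $f$ maps $P^\circ$ to $W$. Let $x,y\in\Pi$ be the images of the two
generators. The loop $r_j(x,y)$ is freely homotopic to $f(C_j)$, and hence to
$\mu_j^{k_j}$. This contradicts Lemma~\ref{l:group}.
\end{proof}

\section{Conclusion}
The least dimension in which all $d$-Leray complexes have polyhedral good
covers is $2d$ for $d\neq2$. For $d=2$ we have only shown that it is $5$ or
$6$. Moreover, the proof of Theorem~\ref{t:two}(b) needs a finitely presented
group, so it says nothing about covers by wild open sets.

\begin{question}
Is every $2$-Leray complex the nerve of a polyhedral good cover in $\R^5$? Is
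every $2$-Leray complex topologically $4$-representable?
\end{question}

The inequality in Theorem~\ref{t:meta} is unlikely to admit an improvement.

\begin{proposition}
Let $d\geq4$ be even and $2n=3d+2$. If $\mathrm P\neq\mathrm{NP}$, then some
$d$-dimensional complex is $n$-Matou\v{s}ek but not topologically
$n$-representable.
\end{proposition}

\begin{proof}
Under these assumptions, Skopenkov and Tancer~\cite[Theorem~1]{ST19} obtain a
$d$-dimensional complex $\L$ with two properties. Its deleted product maps
equivariantly to $\Sph^{n-1}$, and every map $\L\to\R^n$ identifies two points
lying in disjoint simplices. Let $\K$ be the barycentric subdivision of $\L$.
The standard model of $\K$ has the same underlying space as $\L$. Its forbidden
pairs avoid the diagonal, and the complement of the diagonal retracts
equivariantly to the deleted product. So $\K$ is $n$-Matou\v{s}ek. On the other
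hand, any two points in disjoint simplices of $\L$ form a forbidden pair. Thus
there is no separating map to $\R^n$.
\end{proof}

\end{document}
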